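\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\side}{\operatorname{side}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CN}{\mathbf{CN}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\begin{document}
\title{Normality versus countable paracompactness in Moore spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wage showed in 1976 that a normal non-metrizable Moore space yields a countably paracompact Moore space which is not normal. We show that the converse is not provable. Starting from a strongly compact cardinal, we obtain a ccc extension in which every normal Moore space is metrizable, although some countably paracompact Moore space is not even normal. Generic partitions separate discrete families in the normal spaces, while a fragment of Martin's Axiom makes the example countably paracompact. A large cardinal hypothesis cannot be avoided.
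\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 Math.\ Subj.\ Class.\ Primary 54E30, 54A35, 54D20; Secondary 54D15, 03E35, 03E55.}
\footnotetext{Key words and phrases: Moore space, normal, countably paracompact, collectionwise normal, generic partition, strongly compact cardinal.}}

\section{Introduction}

A \emph{Moore space} is a regular $T_1$ space with a sequence of open covers whose stars at each point form a local base. The \emph{Normal Moore Space Conjecture} asserts that the normal ones are metrizable. Bing \cite{Bi} proved that collectionwise normal Moore spaces are metrizable, so the issue is whether discrete families of closed sets can be \emph{separated}, i.e.\ expanded to disjoint open sets. The status of the conjecture is well understood:

\begin{prop}[\cite{Ny}, \cite{F}]\label{nmsc}
The Product Measure Extension Axiom, which is consistent relative to a strongly compact cardinal, implies that normal Moore spaces are metrizable. If normal Moore spaces are metrizable, there is an inner model with a measurable cardinal.
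\end{prop}

Normal Moore spaces are perfectly normal, hence countably paracompact. There is therefore a formally stronger conjecture, that countably paracompact Moore spaces are metrizable. The two have been compared since the 1970's \cite{Wa}, \cite{WFR}. The basic facts are due to Wage and to Burke:

\begin{prop}[\cite{Wa}]\label{wage}
If there is a normal non-metrizable Moore space, then there is a countably paracompact Moore space which is not normal.
\end{prop}

\begin{prop}[\cite{Bu}]
The Product Measure Extension Axiom implies that countably paracompact Moore spaces are metrizable.
\end{prop}

This leaves the converse of Proposition \ref{wage}: \emph{does the existence of a countably paracompact non-metrizable Moore space imply the existence of a normal one?} See \cite{Re} and \cite{Wt} for this circle of problems. The closest earlier result we know of is Knight's \cite{Kn}, that consistently some subspace of the Moore plane is countably paracompact but not normal (see \cite{LS} for a discussion). That distinguishes the two properties for one space; it does not distinguish the two conjectures. We shall answer the question negatively:

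\begin{thm}\label{main}
If there is a strongly compact cardinal, then there is a ccc forcing extension in which:
\begin{itemize}
\item[(1)] every normal Moore space is metrizable, and every normal first countable space is collectionwise Hausdorff;
\item[(2)] there is a countably paracompact Moore space which is not normal. It is the union of two open metrizable subspaces.
\end{itemize}
\end{thm}

By Proposition \ref{nmsc}, some large cardinal is needed.

Our use of generic partitions is in the spirit of the work of Dow and Tall \cite{DT} on locally compact spaces, which builds on \cite{LT}. They apply normality to partitions that are read off from a generic object, and then exploit the fact that the resulting neighbourhoods can be decided while the colour of the critical point is still free. A saturated ideal provides enough partitions for this. The argument can be run in a model that retains part of Martin's Axiom, and in Section 6 of \cite{DT} that part is used, through a uniformization, to build examples.

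Our ingredients are different. The partitions in \cite{DT} have infinitely many pieces, and the contradiction obtained there is with local finiteness, which is just what countable paracompactness would supply. So we use partitions into two pieces. We read them off from Cohen bits rather than from a Souslin tree, using generic embeddings with ccc quotient. At first this only separates a discrete family piece by piece. Normality then lets us assemble the pieces. We do this twice, first with countably many pieces and then with uncountably many.

Other borrowed ideas are as follows. Our forcing is a variant of almost disjoint coding \cite{MS}. The use of Cohen partitions in a lifted embedding, and the idea of Lemma \ref{endow}, come from \cite{DTW}. The architecture of the example, with branches as non-isolated points, pairs of nodes as isolated points, and lists of sets on which the two nodes of a pair must agree, is modelled on \cite{F}. The reflection argument in Lemma \ref{nonnormal} is in the manner of Balogh \cite{Ba}.

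\section{A forcing notion and its quotients}

\begin{defn}
A \textbf{frame} consists of four disjoint sets, whose members are called \emph{vertices}, \emph{slots}, \emph{links} and \emph{bits}. Each vertex $v$ is assigned $\side(v)\in 2$. Each link is a pair $(s,v)$, where $s$ is a slot and $v$ is a vertex; these are its \emph{ends}. Objects of all four kinds are \emph{coordinates}.
\end{defn}

Given a frame, a condition $p\in\PP$ consists of a \emph{height} $n_p\in\omega$ and a function on a finite set of coordinates such that:
\begin{itemize}
\item[(P1)] $p(v)\in 2^{n_p}$ for each vertex $v\in\dom p$;
\item[(P2)] for each slot $s\in\dom p$, $p(s):2^{\leq n_p}\to 2$, and $p(s)(\sigma^\frown 0)=p(s)(\sigma)$ whenever $|\sigma|<n_p$;
\item[(P3)] $p(b)\in 2$ for each bit $b\in\dom p$;
\item[(P4)] each link $(s,v)\in\dom p$ has the dummy value $0$, has both ends in $\dom p$, and satisfies $p(s)(p(v))=\side(v)$.
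\end{itemize}
Say that $q$ \textbf{respects} $p$ if $n_p\leq n_q$ and:
\begin{itemize}
\item[(R1)] $q(a)$ extends $p(a)$ for each vertex or slot $a$ in both domains, and $p$ and $q$ agree on common bits;
\item[(R2)] if a link $(s,v)\in\dom p$ has both ends in $\dom q$, then $q(s)(q(v)\res k)=\side(v)$ for $n_p\leq k\leq n_q$.
\end{itemize}
Put $q\leq p$ if $q$ respects $p$ and $\dom p\subseteq\dom q$. The empty condition of height $0$ is the largest.

\begin{lem}\label{amalg}
Suppose $n_p\leq n_q$. Then $p$ and $q$ are compatible if and only if $q$ respects $p$. In that case they have a common extension $p\wedge q$ which has height $n_q$ and domain $\dom p\cup\dom q$.
\end{lem}

\begin{proof}
Restricting a common extension gives (R1) and (R2). Conversely, let $u=p\wedge q$ agree with $q$ on $\dom q$. On $\dom p\setminus\dom q$, keep the values of bits and links, \emph{pad} each $p(v)$ with zeros, and extend each $p(s)$ by \emph{copying}: $u(s)(\sigma)=p(s)(\sigma\res n_p)$ for $|\sigma|>n_p$.

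We need only check that $u(s)(u(v)\res k)=\side(v)$ for each link $(s,v)$ of $p$ and $n_p\leq k\leq n_q$. If $s\notin\dom q$, this holds because we copied. If $s\in\dom q$ and $v\notin\dom q$, it follows from (P2) for $q$. Otherwise it is (R2).
\end{proof}

In particular, if $p$ and $q$ have the same height and agree on their common coordinates, then $p\cup q$ extends both. By the $\Delta$-system lemma, $\PP$ is ccc. Padding and copying raises the height of a condition, and any vertex, slot or bit can be added to the domain. So a generic filter $G$ yields a real $r_v\in 2^\omega$ for each vertex, a function $t_s:2^{<\omega}\to 2$ for each slot, and a value for each bit. The bits do not interact with anything else, so for any set $B$ of bits, $\mathrm{Fn}(B,2)$ is a factor of $\PP$.

\begin{lem}\label{generic}
The reals $r_v$ are distinct. For every link $(s,v)$, we have $t_s(r_v\res k)=\side(v)$ for all sufficiently large $k$.
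\end{lem}

\begin{proof}
If all slots of a condition are extended by copying, its vertices may be extended arbitrarily. Hence it is dense that the strings $p(v)$ are distinct. Given such a $p$ with $s,v\in\dom p$, raise the height by one, appending $1$ to $p(v)$ and $0$ to the other strings. Copy all slots, except that $s$ is to give $p(v)^\frown 1$ the value $\side(v)$. The result extends $p$, and the link $(s,v)$ can be added to it.
\end{proof}

For the rest of this section, $j:V\to V^*$ is an elementary embedding into a transitive class, with critical point $\kappa$. Then $j(\PP)$ is the forcing associated with the image of our frame. Call a coordinate of that frame \textbf{old} if it is in the range of $j$, and \textbf{new} otherwise. Since $\PP$ is ccc, $j\res\PP$ is a complete embedding. In $V[G]$ form the quotient
\[
\QQ=\{q\in j(\PP): q\text{ is compatible with $j(p)$ for every }p\in G\}.
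\]
As usual, a $\QQ$-generic $G^*$ over $V[G]$ is $j(\PP)$-generic over $V$, and $j$ lifts to $j:V[G]\to V^*[G^*]$. Adding, deleting or changing new bits does not affect membership in $\QQ$.

\begin{lem}\label{quot}
Let $q_1,q_2\in\QQ$, where $q_2$ respects $q_1$. Suppose either that they have the same height, or that every old coordinate of $q_1$ is in $\dom q_2$. Then $q_1\wedge q_2\in\QQ$. Consequently $\QQ$ is ccc in $V[G]$.
\end{lem}

\begin{proof}
Let $u=q_1\wedge q_2$, and let $p\in G$ have height at least $n_u$. Then $j(p)$ respects $q_1$ and $q_2$. By hypothesis, each old coordinate of $u$ has the same value in $u$ as in one of $q_1,q_2$. Each link of $u$ is a link of one of them. So $j(p)$ respects $u$. Every member of $G$ is extended by such a $p$, so $u\in\QQ$. The last assertion follows from the $\Delta$-system lemma.
\end{proof}

The next lemma says that $\QQ$ behaves like Cohen forcing as long as the old coordinates are confined to a finite set.

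\begin{lem}\label{endow}
Work in $V[G]$. Let $D\subseteq\QQ$ be dense, let $n,m\in\omega$, and let $O$ be a finite set of old coordinates. Let $R$ be the set of $q\in\QQ$ of height $n$ such that $|\dom q|\leq m$ and all old coordinates of $q$ lie in $O$. Then there is a finite $L\subseteq D$ such that each member of $R$ is compatible in $\QQ$ with a member of $L$.
\end{lem}

\begin{proof}
Let $\{d_k:k\in\omega\}\subseteq D$ be predense. If the lemma fails, choose $q_k\in R$ incompatible with $d_0,\dots,d_k$. Passing to a subsequence, we may suppose the domains form a $\Delta$-system, and that all the $q_k$ have the same restriction $q$ to the root. Then $q$ is a condition above each $q_k$, so $q\in\QQ$. Take $l$ and $u\in\QQ$ with $u\leq q,d_l$.

For large $k\geq l$, the set $\dom q_k\setminus\dom q$ misses $\dom u\cup O$ and contains no link with both ends in $\dom q$. For such $k$ we have $\dom q_k\cap\dom u=\dom q$, and any link of $q_k$ with both ends in $\dom u$ belongs to $q$. So $u$ respects $q_k$. All old coordinates of $q_k$ are in $\dom u$. By Lemma \ref{quot}, $q_k$ is compatible in $\QQ$ with $d_l$, a contradiction.
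\end{proof}

\section{Getting normal Moore spaces metrizable}

Recall that a space is \emph{subparacompact} if each open cover has a $\sigma$-discrete closed refinement. Moore spaces are subparacompact \cite{Bi}, and the property passes to closed subspaces and to topological sums.

\begin{defn}
For an infinite cardinal $\theta$, a space satisfies $\CN(\theta)$ if every discrete family of at most $\theta$ closed subparacompact subspaces is separated.
\end{defn}

Every normal space satisfies $\CN(\aleph_0)$. Our goal in this section is:

\begin{thm}\label{positive}
Let $\kappa$ be strongly compact, and let $\mu\geq\kappa$ satisfy $\mu^\kappa=\mu^{\aleph_0}$. Take any frame with $\mu$ coordinates whose set of bits is $\mu\times\kappa$. Then $\PP$ forces that every normal first countable space satisfies $\CN(\lambda)$ for all $\lambda$.
\end{thm}

We begin with the topology. Let $\{F_\alpha:\alpha<\lambda\}$ be a discrete family of closed sets, with union $F$. Call it \textbf{$\theta$-piecewise separated} if $F$ can be divided into at most $\theta$ classes, and each $x\in F$ given an open neighbourhood $U_x$, so that $U_x\cap U_y=\emptyset$ whenever $x$ and $y$ are in the same class but in different $F_\alpha$'s. The classes need not be closed.

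\begin{lem}\label{pieces}
In a normal space satisfying $\CN(\theta)$, every $\theta$-piecewise separated discrete family of closed subparacompact subspaces is separated.
\end{lem}

\begin{proof}
We may assume each $U_x$ meets only one $F_\alpha$. Let $\bigcup_n\mathcal{D}_n$ be a cover of $F$ by closed subsets of $F$, with each $\mathcal{D}_n$ discrete, such that each member $D$ lies in some $U_{x(D)}$. Let $c(D)$ be the class of $x(D)$.

Fix $n$. By $\CN(\theta)$ there are disjoint open sets $O_{n,c}\supseteq\bigcup\{D\in\mathcal{D}_n:c(D)=c\}$. Put
\[
V_{n,\alpha}=\bigcup\{U_{x(D)}\cap O_{n,c(D)}:D\in\mathcal{D}_n,\ x(D)\in F_\alpha\}.
\]
For this $n$ the sets $V_{n,\alpha}$ are disjoint and cover the closed set $\bigcup\mathcal{D}_n$, and $V_{n,\alpha}$ misses $F_\beta$ for $\beta\neq\alpha$. Choose an open $W_n\supseteq\bigcup\mathcal{D}_n$ with $\overline{W_n}\subseteq\bigcup_\alpha V_{n,\alpha}$. The closed set $C_{n,\alpha}=\overline{W_n}\setminus V_{n,\alpha}$ misses $F_\alpha$, and includes $W_n\cap V_{n,\beta}$ for all $\beta\neq\alpha$. It follows that the open sets
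\[
\bigcup_{n\in\omega}\Bigl((W_n\cap V_{n,\alpha})\setminus\bigcup_{m\leq n}C_{m,\alpha}\Bigr),\qquad\alpha<\lambda,
\]
separate the family.
\end{proof}

Next we set up the generic partition. In $V[G]$, let $Y$ be normal and first countable, with decreasing open local bases $\{U(x,n):n\in\omega\}$. Let $\{F_\alpha:\alpha<\lambda\}$ be a discrete family of closed sets, with union $F$. Suppose $j:V\to V^*$ has critical point $\kappa$, and that $g:j(\lambda)\to j(\mu)$ is a member of $V^*$ which is one-to-one on $j''\lambda$. Then the bits
\[
b_\alpha=(g(j(\alpha)),\kappa),\qquad\alpha<\lambda,
\]
are distinct. They are new, since $\kappa$ is not in the range of $j$.

In $V^*[G^*]$, colour each $\xi<j(\lambda)$ with the generic value of the bit $(g(\xi),\kappa)$. This splits the image of our family into two closed sets, which have disjoint neighbourhoods in the normal space $j(Y)$. For $x\in F$, choose $h(x)$ so that $j(U(x,h(x)))$ lies in the appropriate one of these neighbourhoods. By elementarity, $U(x,n)$ and $U(y,m)$ are disjoint if their images are. Thus there is a $\QQ$-name $\dot h\in V[G]$ for a function from $F$ to $\omega$ such that:
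\begin{itemize}
\item[$(*)$] if $x\in F_\alpha$, $y\in F_\beta$, and some $q\in\QQ$ gives $b_\alpha$ and $b_\beta$ different values and forces $\dot h(x)\leq n$ and $\dot h(y)\leq m$, then $U(x,n)\cap U(y,m)=\emptyset$.
\end{itemize}
The neighbourhood of a point can be bounded while its colour is left free:

\begin{lem}\label{free}
For each $x\in F_\alpha$ there are $q_x\in\QQ$ and $k_x\in\omega$ such that $b_\alpha\notin\dom q_x$ and $q_x\Vdash\dot h(x)\leq k_x$.
\end{lem}

\begin{proof}
Take a condition which gives $b_\alpha$ the value $0$ and decides $\dot h(x)$. Change that bit to $1$, and extend so as to decide $\dot h(x)$ again. Delete $b_\alpha$ to obtain $q_x$, and let $k_x$ be the larger of the two decided values. Whichever value of $b_\alpha$ is added to $q_x$, the result extends one of the two deciding conditions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Let $Y$ be as above, and let the $F_\alpha$ be subparacompact.

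\emph{Step 1: $Y$ satisfies $\CN(\mu)$.} Here $\lambda\leq\mu$. Let $j$ be the ultrapower embedding given by a normal measure on $\kappa$, and let $g$ be the identity. The frame of $j(\PP)$ has at most $(\mu^\kappa)^V=(\mu^{\aleph_0})^V$ coordinates. Since $\PP$ adds $\mu$ Cohen reals, this is at most the continuum of $V[G]$. Conditions take their values in a fixed countable set. So by the Hewitt--Marczewski--Pondiczery theorem \cite[2.3.15]{E}, there are in $V[G]$ functions $\varphi_l$, $l\in\omega$, such that every condition of $j(\PP)$, regarded as a function, is included in some $\varphi_l$.

Classify $x\in F$ by the height of $q_x$ and the least $l$ with $q_x\subseteq\varphi_l$. Choose open $O_\alpha\supseteq F_\alpha$ whose closure misses the other members of the family. For $x\in F_\alpha$ put
\[
U_x=\bigl(U(x,k_x)\cap O_\alpha\bigr)\setminus\bigcup\{\overline{O_\beta}:b_\beta\in\dom q_x\}.
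\]
This is an open neighbourhood of $x$, since $\dom q_x$ is finite and omits $b_\alpha$.

Let $x\in F_\alpha$ and $y\in F_\beta$ be in the same class, with $\alpha\neq\beta$. If $b_\beta\in\dom q_x$, then $U_x$ misses $O_\beta$, which includes $U_y$. Otherwise $q_x\cup q_y$, which is in $\QQ$ by Lemma \ref{quot}, does not mention $b_\beta$. It can then be extended so as to give $b_\alpha$ and $b_\beta$ different values, and $(*)$ yields $U_x\cap U_y=\emptyset$. The family is thus $\aleph_0$-piecewise separated, and Lemma \ref{pieces} applies.

\emph{Step 2: $Y$ satisfies $\CN(\lambda)$ for $\lambda>\mu$.} By strong compactness there are $j:V\to V^*$ with critical point $\kappa$ and a set $a\in V^*$ such that $j''\lambda\subseteq a\subseteq j(\lambda)$ and $|a|^{V^*}<j(\kappa)$; see \cite[22.17]{Ka}. Choose $g\in V^*$ one-to-one on $a$, and obtain $\QQ$, $\dot h$, $q_x$ and $k_x$ for this embedding.

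This time classify $x$ by the triple $(n,m,O)$, where $n$ is the height of $q_x$, $m=|\dom q_x|$, and $O$ is the set of old coordinates of $q_x$. There are at most $\mu$ classes. Apply Lemma \ref{endow} to $n$, $m+2$, $O$, and the set of conditions deciding $\dot h(x)$, to get a finite set $L_x$. Let $K_x\geq k_x$ bound the values decided by members of $L_x$, and let $U_x=U(x,K_x)$.

Let $x\in F_\alpha$ and $y\in F_\beta$ be in the same class, with $\alpha\neq\beta$. Since $b_\beta\notin\dom q_y$, we can add at most two new bits to $q_y$ so that $b_\alpha$ and $b_\beta$ get different values. The resulting condition is compatible in $\QQ$ with a member of $L_x$. By $(*)$, $U_x\cap U_y=\emptyset$. So the family is $\mu$-piecewise separated. By Step 1 and Lemma \ref{pieces}, it is separated.
\end{proof}

\section{The example}

We now choose the frame. No large cardinal is used in this section. Let $\kappa$ be an uncountable cardinal, let $\kappa_0=\kappa$ and $\kappa_{m+1}=2^{\kappa_m}$, and let $\mu=\sup_m\kappa_m$. Then $\mu$ is a strong limit of countable cofinality, so $\mu^{\aleph_0}=2^\mu=\mu^\kappa$.

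\begin{thm}\label{negative}
There is a frame with $\mu$ coordinates and with set of bits $\mu\times\kappa$ such that $\PP$ forces the existence of a countably paracompact, non-normal Moore space which is the union of two open metrizable subspaces.
\end{thm}

In $V$ we define the frame together with a tree $N=\bigcup_mN_m$ of finite sequences, called \textbf{nodes}. Each node $\nu$ carries two conditions, $p^0(\nu)$ and $p^1(\nu)$. Let $N_0=\{\emptyset\}$, with both $p^i(\emptyset)$ the largest condition. Given $N_m$, define the objects \emph{of level $m$} as follows, tagging them if necessary to keep the four kinds of coordinates disjoint.
\begin{itemize}
\item The set of slots is $S_m=\{m\}\times\mathcal{P}(N_m)\times\omega_1$. (The last factor only serves to make $S_m$ uncountable.)
\item A \textbf{list} is a function $e:\omega\to S_m$.
\item The vertices are the pairs $(e,i)$, where $e$ is a list and $i\in2$; the side of $(e,i)$ is $i$.
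\item The links are the pairs $(s,(e,i))$ with $s\in S_m\setminus\ran e$.
\end{itemize}
Let $\PP_{m+1}$ be the set of conditions using only vertices, slots and links of level at most $m$, and bits from $\kappa_m\times\kappa$. Let $N_{m+1}$ consist of all $\nu'=\nu^\frown(e,p^0,p^1)$ such that $\nu\in N_m$, $e$ is a list of level $m$, and $p^i\in\PP_{m+1}$ extends $p^i(\nu)$ for $i\in 2$. Put $p^i(\nu')=p^i$.

By induction each level has size less than $\mu$, so the frame has $\mu$ coordinates. Its forcing is $\PP=\bigcup_m\PP_{m+1}$. For a node or branch $x$, let $e^x_m$ denote its list of level $m$.

Fix a large regular $\chi$. By a \textbf{model} we mean a countable $M\prec H(\chi)$, in $V$, which contains the above construction. For each model $M$ fix, in $V$, lists $e^M_m$ with range $M\cap S_m$. Since $S_m$ is uncountable, $e^M_m\notin M$. We call the vertices $v^i_m=(e^M_m,i)$ the \textbf{twins} of $M$. They are not in $M$, and
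\begin{equation}\label{nolink}
\text{no link joins a slot in $M$ to a twin of $M$.}
\end{equation}
For $p\in\PP$, let $p|M$ be the restriction of $p$ to the coordinates in $M$, with the same height. It is a condition, and it belongs to $M$.

\begin{defn}
A pair $(p^0,p^1)$ of conditions is \textbf{$M$-matched} if $p^0$ and $p^1$ have the same height, $p^0|M=p^1|M$, and for every $m$, $p^0(v^0_m)$ and $p^1(v^1_m)$ are either both undefined, or both defined and equal. Let $T_M$ be the subtree of those nodes whose $m$th entry, for each $m$ below their length, consists of $e^M_m$ and an $M$-matched pair.
\end{defn}

Any node of $T_M$ can be prolonged in $T_M$ by repeating its pair of conditions. Much more is true:

\begin{lem}\label{extend}
If $\nu\in T_M$, $i\in 2$ and $q\leq p^i(\nu)$, then $\nu$ has an extension $\nu'\in T_M$ with $p^i(\nu')=q$.
\end{lem}

\begin{proof}
By symmetry let $i=1$. Write $p^0,p^1$ for the conditions of $\nu$. Let $w$ be $q|M$ together with the assignments $w(v^0_m)=q(v^1_m)$, for those $m$ with $v^1_m\in\dom q$.

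We claim $w$ respects $p^0$. Clause (R1) holds because $(p^0,p^1)$ is matched and $q\leq p^1$. If a link of $p^0$ has both ends in $\dom w$, then its slot is in $M$, and by (\ref{nolink}) so is its vertex. It is therefore a link of $p^0|M=p^1|M$, and (R2) follows from $q\leq p^1$.

The pair $(p^0\wedge w,q)$ is $M$-matched. Prolong $\nu$ by repetition to a length $m$ such that both of these conditions lie in $\PP_{m+1}$, and then append $(e^M_m,p^0\wedge w,q)$.
\end{proof}

Call a set $D\subseteq N$ in $V$ \textbf{$M$-dense} if $D\cap N_m\in M$ for every $m$, and every node of $T_M$ has an extension in $T_M\cap D$. We do not require $D\in M$, so there may be uncountably many such sets.

\begin{defn}
In $V[G]$, an \textbf{$(M,i)$-branch} is an infinite branch $x$ of $T_M$ such that $p^i(x\res m)\in G$ for all $m$, and such that each $M$-dense set contains an initial segment of $x$. Let $H_i$ be the set of branches which are $(M,i)$-branches for some model $M$. We regard $H_0$ and $H_1$ as disjoint, by tagging their members.
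\end{defn}

Thus on a branch in $H_0$, the conditions $p^0$ are true. The conditions $p^1$ need not be; they describe what the branch expects of its neighbours in $H_1$.

\begin{lem}\label{exist}
If $\nu\in T_M$ and $p^i(\nu)\in G$, then some $(M,i)$-branch extends $\nu$.
\end{lem}

\begin{proof}
Take a model $M'$ containing $M$, $T_M$ and $\nu$. Let
\[
T=\{\sigma\in T_M\cap M':\nu\subseteq\sigma\text{ and }p^i(\sigma)\in G\}.
\]
This is a countable tree with no terminal nodes. We claim that $D\cap T$ is dense in $T$ for each $M$-dense $D$.

Given $\sigma\in T$, let $A_m=\{p^i(\tau):\sigma\subseteq\tau\in T_M\cap D\cap N_m\}$. Each $A_m$ is in $M'$. By Lemma \ref{extend}, $\bigcup_mA_m$ is dense below $p^i(\sigma)$, so $G$ meets some $A_m$. Since $\PP$ is ccc, $A_m$ has a countable subset which is predense below each member of $A_m$. There is such a subset in $M'$, so $G$ meets $A_m\cap M'$. By elementarity a corresponding $\tau$ can be found in $M'$. This proves the claim.

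Let $B\in V$ be a countably infinite set of bits disjoint from $M'$, and factor $\PP$ as $\PP^-\times\mathrm{Fn}(B,2)$. The tree $T$ and all the sets $D\cap T$ belong to $V[G\cap\PP^-]$. In $V[G]$ there is a Cohen real over that model, and hence a branch of $T$ generic over it. This branch is as required.
\end{proof}

\begin{lem}\label{dense}
Let $i\in2$. Suppose it is forced that $\dot A\subseteq N$ is closed under extension and contains an initial segment of each member of $H_i$. Then
\[
D=\{\nu\in N:p^i(\nu)\Vdash\nu\in\dot A\}
\]
is closed under extension, and for every model $M$, each node of $T_M$ has an extension in $T_M\cap D$.
\end{lem}

\begin{proof}
The first assertion is clear. Let $\nu\in T_M$. By Lemma \ref{exist}, $p^i(\nu)$ forces that some $\sigma\in T_M$ extending $\nu$ is in $\dot A$ and has $p^i(\sigma)$ in the generic filter. So there are $\sigma\in T_M$ extending $\nu$ and $q\leq p^i(\sigma)$ with $q\Vdash\sigma\in\dot A$. Apply Lemma \ref{extend} to $\sigma$ and $q$.
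\end{proof}

We can now define the space, in $V[G]$.

\begin{defn}
An \textbf{edge} of length $n\geq1$ is a pair $(\rho_0,\rho_1)\in N_n\times N_n$ such that, for each $m<n$:
\begin{itemize}
\item[(E1)] $e^{\rho_0}_m\res n=e^{\rho_1}_m\res n$;
\item[(E2)] if $(m,Z,\xi)$ is among the first $n$ terms of these lists, then $\rho_0\res m\in Z$ if and only if $\rho_1\res m\in Z$;
\item[(E3)] $r_{(e^{\rho_0}_m,0)}\res n=r_{(e^{\rho_1}_m,1)}\res n$.
\end{itemize}
Let $E$ be the set of edges and let $X=H_0\cup H_1\cup E$. Edges are isolated. The basic neighbourhoods of $x\in H_i$ are the sets $B_i(x\res n)$, $n\geq 1$, where
\[
B_i(\sigma)=\{y\in H_i:\sigma\subseteq y\}\cup\{(\rho_0,\rho_1)\in E:\sigma\subseteq\rho_i\}.
\]
\end{defn}

\begin{lem}\label{moore}
$X$ is a Moore space, and the open subspaces $H_0\cup E$ and $H_1\cup E$ are metrizable.
\end{lem}

\begin{proof}
An edge of length $n$ lies in no $B_i(\sigma)$ with $|\sigma|>n$. It follows that $X$ is $T_1$. Let $|\sigma|\geq1$. A point $x\in H_i\setminus B_i(\sigma)$ has the neighbourhood $B_i(x\res|\sigma|)$ missing $B_i(\sigma)$. If $y\in H_{1-i}$, the reals attached to $(e^\sigma_0,i)$ and $(e^y_0,1-i)$ are distinct, so by (E3), $B_{1-i}(y\res n)$ misses $B_i(\sigma)$ for large $n$. Thus the basic sets are clopen, and $X$ is regular.

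For $n\geq1$, cover $X$ by the sets $B_i(\sigma)$ with $|\sigma|=n$, together with the singletons of edges. The star of $x\in H_i$ is $B_i(x\res n)$, and the star of an edge is eventually a singleton. So $X$ is a Moore space. In $H_i\cup E$, the family $\{B_i(\sigma):|\sigma|=n\}$ is discrete, as is the family of singletons of edges of length $n$. So that subspace has a $\sigma$-discrete base.
\end{proof}

\begin{lem}\label{cp}
$X$ is countably paracompact.
\end{lem}

\begin{proof}
By \cite[5.2.1]{E}, given closed sets $C_0\supseteq C_1\supseteq\cdots$ with empty intersection, we must find open $U_m\supseteq C_m$ with $\bigcap_m\overline{U_m}=\emptyset$. Such $U_m$ can always be made decreasing, so we may treat the traces of the $C_m$ on $E$, $H_0$ and $H_1$ separately and take unions. The sets $C_m\cap E$ are already open. By symmetry, we may therefore assume $C_m\subseteq H_1$ for all $m$.

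Choose names for the $C_m$ which the largest condition forces to have these properties. Apply Lemma \ref{dense}, with $i=1$, to a name for $\{\nu:B_1(\nu)\cap C_{|\nu|}=\emptyset\}$, and let $D\in V$ be the resulting set. Since $p^1(y\res m)\in G$ for $y\in H_1$,
\begin{equation}\label{out}
y\res m\notin D\quad\text{for all }y\in C_m.
\end{equation}

Consider the slots $s_m=(m,D\cap N_m,0)$. For $x\in H_i$ and $m\in\omega$, choose $\ell(x,m)>m$ as follows. If $s_m\in\ran e^x_m$, make $s_m$ occur among the first $\ell(x,m)$ terms of that list. If not, then $(s_m,(e^x_m,i))$ is a link, and by Lemma \ref{generic} we can arrange that
\begin{equation}\label{unif}
t_{s_m}\bigl(r_{(e^x_m,i)}\res n\bigr)=i\quad\text{for all }n\geq\ell(x,m).
\end{equation}
Let $U_m=\bigcup\{B_1(y\res\ell(y,m)):y\in C_m\}$.

An edge of length $n$ is not in $\overline{U_n}$. For $x\in H_1$, take $m\geq1$ with $B_1(x\res m)\cap C_m=\emptyset$; then $B_1(x\res m)$ misses $U_m$.

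Finally let $x\in H_0$ be an $(M,0)$-branch. If $s_m\in\ran e^x_m=M\cap S_m$ for every $m$, then $D$ is $M$-dense, and so it contains an initial segment of $x$. In any case, then, there is an $m$ such that
\begin{equation}\label{alt}
s_m\notin\ran e^x_m\quad\text{or}\quad x\res m\in D.
\end{equation}
We claim $B_0(x\res\ell(x,m))$ misses $U_m$. If not, there are $y\in C_m$ and an edge $(\rho_0,\rho_1)$, of length $n$ say, with $\rho_0\supseteq x\res\ell(x,m)$ and $\rho_1\supseteq y\res\ell(y,m)$.

Suppose $s_m$ occurs in $e^x_m$ or in $e^y_m$. Then it occurs among the first $n$ terms, so by (E1) it occurs in both. By (\ref{alt}), $x\res m\in D$. By (E2), $y\res m\in D$, contrary to (\ref{out}).

Suppose instead that $s_m$ occurs in neither list. By (E3), $r_{(e^x_m,0)}\res n=r_{(e^y_m,1)}\res n$. By (\ref{unif}), $t_{s_m}$ gives this string both the value $0$ and the value $1$, which is absurd.
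\end{proof}

\begin{lem}\label{nonnormal}
The disjoint closed sets $H_0$ and $H_1$ do not have disjoint neighbourhoods.
\end{lem}

\begin{proof}
Work in $V$. For $i\in2$, let $\dot W_i$ be forced to be an open set including $H_i$, and let $p\in\PP$. We shall find an extension of $p$ forcing $\dot W_0\cap\dot W_1\neq\emptyset$. Let
\[
D_i=\{\nu\in N:p^i(\nu)\Vdash\dot B_i(\nu)\subseteq\dot W_i\},
\]
and take a model $M$ with $D_1\in M$. By Lemmas \ref{extend} and \ref{dense}, there is a $\nu\in T_M\cap D_0\cap D_1$ with $p^0(\nu)\leq p$. Write $n=|\nu|$ and $p^i=p^i(\nu)$. We may assume that $n\geq 1$ and that $v^i_m\in\dom p^i$ for all $m<n$ and $i\in 2$. To arrange this, prolong $\nu$ by one entry, in which the missing twins, including those of the new level, receive strings of zeros.

The following finitely many objects are all in $M$:
\begin{itemize}
\item[(a)] the condition $w=p^0|M=p^1|M$;
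\item[(b)] the finite sequences $e^M_m\res n$, for $m<n$;
\item[(c)] the truth value of ``$\nu\res m\in Z$'', for each slot $(m,Z,\xi)$ occurring in (b);
\item[(d)] the strings $a_m=p^0(v^0_m)=p^1(v^1_m)$, for $m<n$.
\end{itemize}
Consider the statement that there is a $\tau\in D_1\cap N_n$ such that $p^1(\tau)$ has the same height as $w$ and includes $w$, the lists of $\tau$ begin with the sequences in (b), the initial segments of $\tau$ give the truth values in (c), and $p^1(\tau)$ assigns $a_m$ to $(e^\tau_m,1)$ for each $m<n$. It is witnessed by $\nu$. By elementarity it has a witness $\tau\in M$.

All coordinates of $p^1(\tau)$ are in $M$. So $p^0$ and $p^1(\tau)$ have exactly the coordinates of $w$ in common, and they agree there. They have the same height, so their union is a condition extending both. By padding and copying, extend it to a condition $q$ of height at least $n$.

The pair $(\nu,\tau)$ satisfies (E1) and (E2), by (b) and (c). By (d), $q$ forces (E3). So $q$ forces that $(\nu,\tau)$ is an edge in $\dot B_0(\nu)\cap\dot B_1(\tau)$. Since $\nu\in D_0$ and $\tau\in D_1$, $q$ forces this edge into $\dot W_0\cap\dot W_1$.
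\end{proof}

Lemmas \ref{moore}, \ref{cp} and \ref{nonnormal} establish Theorem \ref{negative}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\kappa$ be strongly compact, and force with the frame of Theorem \ref{negative}. This gives (2). The frame also satisfies the hypotheses of Theorem \ref{positive}. Singletons and closed subspaces of Moore spaces are subparacompact. So in the extension, normal first countable spaces are collectionwise Hausdorff, and normal Moore spaces are collectionwise normal. By Bing's theorem the latter are metrizable.
\end{proof}

\section{Smaller examples}

The space $X$ is large, and its size is essential to our proof, since there has to be a slot for every ground model set of nodes of a given length. A separable countably paracompact non-metrizable Moore space exists if and only if there is a $\Delta$-set of reals; see \cite{LS}.

\begin{prob}
Is the Normal Moore Space Conjecture consistent with the existence of a countably paracompact non-metrizable Moore space which is separable? With one which is locally compact?
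\end{prob}

Subparacompactness was needed in Lemma \ref{pieces}, so our argument does not deal with arbitrary closed sets in first countable spaces.

\begin{prob}
If every normal first countable space is collectionwise normal, must every countably paracompact Moore space be metrizable?
\end{prob}

\end{document}
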